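\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}

\title{A short construction of Kakeya-type sets over\\ Cantor sets of directions in $\mathbb{R}^{d+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kroc and Pramanik proved that a Cantor-type subset of a bi-Lipschitz curve of directions in $\R^{d+1}$ admits Kakeya-type sets, so that its directional maximal operators are unbounded on $L^p$ for $1\le p<\infty$. We give a short, self-contained proof. Families of tubes are spliced together along randomly translated stripes, and the probability that a given point is covered then follows a quadratic recursion, up to a small error. This one recursion gives both of the required volume bounds, with no percolation estimates and no counting of intersections. For tubes of width $M^{-N}$ it also improves the volume ratio from $\sqrt{\log N}$ to $\log N$.
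\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

The classical constructions of Besicovitch sets produce thin tubes whose union is small, but becomes much larger when each tube is lengthened by a fixed factor. We are interested in whether this can still happen when only a sparse set of directions is allowed.

A \emph{$\delta$-tube} $P$ is a closed right circular cylinder of length $1$ and radius $\delta$. We write $C_0P$ for the cylinder with the same centre, axis and radius, and of length $C_0$. Lebesgue measure is denoted by $|\cdot|$. The following notion is taken from \cite{KP}.

\begin{definition}\label{def:kakeya}
A set of directions $\Omega\subset\R^{d+1}\setminus\{0\}$, $d\ge1$, \emph{admits Kakeya-type sets} if there are a constant $C_0\ge1$, numbers $\delta_N\to0$, and families $\mathcal P_N$ of $\delta_N$-tubes with axes parallel to elements of $\Omega$, such that the sets
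\[
E_N:=\bigcup_{P\in\mathcal P_N}P,\qquad E_N^*:=\bigcup_{P\in\mathcal P_N}C_0P
\]
satisfy $|E_N^*|/|E_N|\to\infty$.
\end{definition}

Such sets are counterexamples for the maximal operators
\[
D_\Omega f(z):=\sup_{\omega\in\Omega}\sup_{h>0}\frac1{2h}\int_{-h}^h|f(z+s\omega)|\,ds,
\qquad
M_\Omega f(z):=\sup_{R\ni z}\frac1{|R|}\int_R|f|.
\]
Here $R$ ranges over the cylinders parallel to an element of $\Omega$ whose radius is at most their length.

In the positive direction, these operators are bounded on $L^p$, $p>1$, under lacunarity hypotheses on $\Omega$; see Nagel, Stein and Wainger \cite{NSW}, Sj\"ogren and Sj\"olin \cite{SS}, and Parcet and Rogers \cite{PR}. In the negative direction, Katz \cite{Katz} showed that $L^2$ boundedness fails in the plane for the middle-thirds Cantor set, and Bateman and Katz \cite{BK} showed that this set admits Kakeya-type sets. They assign slopes to tubes at random, digit by digit. Their lower bound on the volume comes from counting pairwise intersections, and their upper bound from Lyons' theorem \cite{Lyons} relating percolation on a tree to electrical resistance.

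Bateman \cite{Bateman} extended this method to general planar direction sets. Hagelstein, Radillo-Murguia and Stokolos \cite{HRS} found a gap in that extension and closed it under a separation hypothesis, and Kroc, Lee and Pramanik \cite{KLP} have since given a complete planar characterization. In higher dimensions, Kroc and Pramanik treated Cantor sets on curves in \cite{KP}, and more general sets in \cite{KP2}. The proof in \cite{KP} retains the percolation argument. Its lower bound requires a second moment estimate, based on a classification of triples and quadruples of tubes.

\subsection{Results}\label{sec:results}

Fix an integer $M\ge3$, and call $[0,1]$ the basic interval of stage $0$. Cut each basic interval of stage $k-1$ into $M$ equal closed intervals, and select any two non-adjacent ones as basic intervals of stage $k$. The points that lie in a basic interval of every stage form a \emph{generalized Cantor-type set} $\mathcal C_M$. We prove the main theorem of \cite{KP} in the following quantitative form.

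\begin{theorem}\label{thm:main}
Let $\gamma:[0,1]\to\{1\}\times[-1,1]^d$ satisfy
\begin{equation}\label{eq:bilip}
c|a-b|\le|\gamma(a)-\gamma(b)|\le C|a-b|\qquad\text{for all }a,b\in[0,1],
\end{equation}
where $0<c<C<\infty$, and let $\Omega=\gamma(\mathcal C_M)$.
\begin{enumerate}
\item[(a)] The set $\Omega$ admits Kakeya-type sets. One can take $C_0=6\sqrt{d+1}$, $\delta_N=M^{-N}$ and finite families $\mathcal P_N$, with
\[
|E_N^*|/|E_N|\ge c_d\log N
\]
for all large $N$. The constant $c_d>0$ depends only on $d$.
\item[(b)] Neither $D_\Omega$ nor $M_\Omega$ is bounded on $L^p(\R^{d+1})$ for any $1\le p<\infty$.
\end{enumerate}
\end{theorem}

The rate $\log N$ is the one obtained by Bateman and Katz in the plane. The rate in \cite{KP} is $\sqrt{\log N}$.

Part (b) follows from (a) in the usual way. Let $z\in C_0P$ with $P\in\mathcal P_N$. Averaging over $C_0P$ gives $M_\Omega\mathbf 1_{E_N}(z)\ge1/C_0$. The line through $z$ parallel to $P$ meets $P$ in a unit segment lying within distance $C_0$ of $z$, so $D_\Omega\mathbf 1_{E_N}(z)\ge1/(2C_0)$. Both operator norms are therefore at least $(2C_0)^{-1}(|E_N^*|/|E_N|)^{1/p}$, which tends to infinity. It remains to prove (a).

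\section{Overview of the proof of Theorem \ref{thm:main}}

\subsection{Steps of the proof and layout}

Write points of $\R^{d+1}$ as $z=(t,y)$ with $t\in\R$ and $y\in\R^d$, and write $\Omega=\{1\}\times S$. We call the elements of $S\subset[-1,1]^d$ \emph{slopes}.

The idea is as follows. Paint the hyperplane $t=0$ with stripes of two alternating colours, and let lines of slope $v_0$ start from one colour and lines of slope $v_1$ from the other. As $t$ grows, the two sets of stripes slide over each other and overlap in a proportion linear in $t$. Now replace each of the two parallel families by a family already built in this way, from slopes very close to $v_0$ or to $v_1$. The stripes slide almost exactly as before. After $n$ steps, the covered proportion at height $t\in[0,3]$ will be close to the number $p_n(t)$ defined by
\begin{equation}\label{eq:rec}
p_0(t)=1,\qquad p_{n+1}(t)=p_n(t)-\frac t6\,p_n(t)^2.
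\end{equation}
Clearly $0<p_n\le1$, and
\[
\frac1{p_{n+1}}-\frac1{p_n}=\frac{t}{6-tp_n}\in\Bigl[\frac t6,\frac t3\Bigr].
\]
Summing these increments gives
\begin{equation}\label{eq:pn}
\frac1{1+nt}\le p_n(t)\le\frac6{1+nt},\qquad 0\le t\le3.
\end{equation}
Thus the integral of $p_n$ has size $(\log n)/n$ over $[0,1]$, but only $1/n$ over $[1,3]$.

Section \ref{sec:construction} converts this disparity into a Kakeya-type set. Section \ref{sec:clusters} selects the slopes, and Section \ref{sec:random} carries out the splicing and finishes the proof. Section \ref{sec:other}, which is not needed for Theorem \ref{thm:main}, applies the argument to other direction sets.

Several ingredients come from earlier work. The random choice of slopes along a binary tree, and the comparison of $(\log n)/n$ near a hyperplane with $1/n$ away from it, are due to Bateman and Katz \cite{BK}, building on \cite{Katz}. Separated subtrees of slopes are used in \cite{KP2,HRS,KLP}. The recursion \eqref{eq:rec} describes the survival probability of a critical branching process, and taking reciprocals is the standard way to prove Kolmogorov's estimate for it \cite[Chapter I]{AN}. What we change is the random mechanism: the fixed $M$-adic grid of \cite{BK,KP} is replaced by randomly translated stripes, fitted to the slopes being separated. This lets us compute the covering probability, where the earlier proofs only bound it from above.

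\subsection{Construction of a Kakeya-type set}\label{sec:construction}

Fix $\delta>0$. For $x\in\R^d$ and $v\in[-1,1]^d$, let $T(x,v)$ be the closed $\delta$-neighbourhood of the line $\{(s,x+sv):s\in\R\}$. We call it the \emph{cylinder with root $x$ and slope $v$}. If $(t,y)\in T(x,v)$, then $|t-s|\le\delta$ and $|y-x-sv|\le\delta$ for some $s$. Since $|v|\le\sqrt d$, this shows that
\begin{equation}\label{eq:root}
(t,y)\in T(x,v)\quad\Longrightarrow\quad|x-(y-tv)|\le2d\delta.
\end{equation}

All roots will lie in the lattice $\Lambda=(\delta/d)\mathbb Z^d$. Given a finite set $F$ of slopes, a \emph{random family over $F$} is a random subset $\T$ of the countable collection $\{T(x,v):x\in\Lambda,\ v\in F\}$, such that each event $\{T(x,v)\in\T\}$ is measurable. We write $K(\T)$ for the union of its cylinders.

\begin{proposition}\label{prop:reduction}
Let $n\ge3$ and $2d\delta\le1$. Suppose that a random family $\T$ over $F$ satisfies
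\begin{equation}\label{eq:hyp}
\bigl|\Pr\bigl(z\in K(\T)\bigr)-p_n(t)\bigr|\le\frac1n\qquad\text{for all }z=(t,y)\in[0,3]\times\R^d.
\end{equation}
Then there is a finite nonempty family of $\delta$-tubes $P$, with directions in $\{1\}\times F$, such that
\[
\Bigl|\bigcup C_0P\Bigr|\ge\lambda\Bigl|\bigcup P\Bigr|,\qquad\text{where }C_0=6\sqrt{d+1}\text{ and }\lambda=\frac{\log n-1}{14\cdot10^d}.
\]
\end{proposition}

\begin{proof}
Let $K=K(\T)$, $Q=[0,1]^{d+1}$ and $B=[1,3]\times[-5,5]^d$. By Fubini's theorem, \eqref{eq:pn} and \eqref{eq:hyp},
\[
\mathbb E|K\cap Q|\ge\frac{\log(1+n)-1}{n},\qquad
\mathbb E|K\cap B|\le\frac{7|B|}n=\frac{14\cdot10^d}n.
\]
Hence $|K\cap Q|-\lambda|K\cap B|$ has positive expectation. Fix an outcome for which it is positive.

For each $T=T(x,v)\in\T$ that meets $Q$, let $P_T\subset T$ be the $\delta$-tube with the same axis as $T$ and with centre $z_T=(2,x+2v)$. If $z=(t,y)\in T\cap Q$, then
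\[
z_T-z=\bigl(2-t,\ x-(y-tv)+(2-t)v\bigr).
\]
By \eqref{eq:root}, every coordinate of this vector has absolute value at most $3$. This has two consequences. First, $|z_T-z|\le C_0/2$, so $z\in C_0P_T$. Second, $z_T\in\{2\}\times[-4,4]^d$, so there are finitely many such tubes, and each lies in $B$. We conclude that
\[
\bigcup C_0P_T\supset K\cap Q,\qquad\bigcup P_T\subset K\cap B.
\]
The family is nonempty because $|K\cap Q|>0$.
\end{proof}

\section{Clusters of slopes}\label{sec:clusters}

We need only one geometric property of $S$. For a finite set $F$, let $\gap(F)$ be the least distance between two distinct points of $F$, with $\gap(F)=\infty$ for a single point.

\begin{definition}
Let $\epsilon>0$. An \emph{$\epsilon$-cluster of order $0$} is a one-point subset of $[-1,1]^d$. An \emph{$\epsilon$-cluster of order $n+1$} is a union of two disjoint $\epsilon$-clusters $F_0,F_1$ of order $n$ such that
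\[
\diam F_i\le\epsilon\dist(F_0,F_1),\qquad i=0,1.
\]
\end{definition}

\begin{lemma}\label{lem:cantor}
For all large $n$, the slope set $S$ of Theorem \ref{thm:main} contains a $(8n^2)^{-1}$-cluster $F$ of order $n$ with $\gap(F)\ge cM^{-n^2}$.
\end{lemma}

\begin{proof}
Label each point of $\mathcal C_M$, and the corresponding slope, by the binary sequence recording whether it lies in the left or the right basic interval at each stage. If two labels first differ in place $k$, the points lie in one interval of stage $k-1$ and in non-adjacent intervals of stage $k$. By \eqref{eq:bilip}, the distance between the two slopes lies in $[cM^{-k},CM^{1-k}]$.

Let $F$ consist of the $2^n$ slopes whose labels vanish outside the places $n,2n,\dots,n^2$. Then $\gap(F)\ge cM^{-n^2}$. Given $1\le j\le n$, prescribe the digits in the first $j-1$ of these places, and divide the resulting subset of $F$ in two according to the digit in place $jn$. The two parts are at distance at least $cM^{-jn}$, and each has diameter at most $CM^{1-(j+1)n}$. The ratio $(C/c)M^{1-n}$ of these bounds is less than $(8n^2)^{-1}$ for large $n$. By downward induction on $j$, each such subset is a $(8n^2)^{-1}$-cluster of order $n-j+1$. The case $j=1$ is the lemma.
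\end{proof}

\section{The random mechanism}\label{sec:random}

\subsection{Splicing along random stripes}

\begin{proposition}\label{prop:key}
Let $F$ be an $\epsilon$-cluster of order $n$, and suppose that $2d\delta\le\epsilon\gap(F)$. Then there is a random family $\T$ over $F$ such that
\[
\bigl|\Pr\bigl(z\in K(\T)\bigr)-p_n(t)\bigr|\le8n\epsilon\qquad\text{for all }z=(t,y)\in[0,3]\times\R^d.
\]
\end{proposition}

\begin{proof}
We use induction on the order. If $F=\{v\}$, take all the cylinders $T(x,v)$ with $x\in\Lambda$. They cover $\R^{d+1}$, in agreement with $p_0=1$.

Now let $F=F_0\cup F_1$ have order $n+1$. Since $\gap(F_i)\ge\gap(F)$, the induction hypothesis supplies random families $\T_0$ over $F_0$ and $\T_1$ over $F_1$. Let $\theta$ be uniformly distributed on $\R/\mathbb Z$, and take $\T_0,\T_1,\theta$ to be independent. Pick slopes $v_i\in F_i$, put $r=|v_1-v_0|$, and define
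\[
\varphi(x)=\theta+\frac{x\cdot(v_1-v_0)}{6r^2}\pmod 1,\qquad x\in\R^d.
\]
Give $x$ \emph{colour $0$} if $\varphi(x)\in[0,\frac12)$, and \emph{colour $1$} otherwise. The new family is
\[
\T:=\{T\in\T_0:\text{the root of $T$ has colour }0\}\cup\{T\in\T_1:\text{the root of $T$ has colour }1\}.
\]

Fix $z=(t,y)$ with $0\le t\le3$. For $i=0,1$ put
\[
x_i=y-tv_i,\qquad q_i=\Pr\bigl(z\in K(\T_i)\bigr),\qquad
A_i=\{z\in K(\T_i)\text{ and $x_i$ has colour }i\}.
\]
We first compute the probability of $A_0\cup A_1$. The phase $\varphi(x_0)$ is uniformly distributed, and $\varphi(x_1)=\varphi(x_0)-t/6$. Since $t/6\le\frac12$, the points $x_0$ and $x_1$ have colours $0$ and $1$ respectively exactly when $\varphi(x_0)\in[0,t/6)$. By independence, $\Pr(A_i)=q_i/2$ and $\Pr(A_0\cap A_1)=(t/6)q_0q_1$. Therefore
\begin{equation}\label{eq:G}
\Pr(A_0\cup A_1)=G(q_0,q_1),\qquad\text{where }G(q_0,q_1):=\frac{q_0+q_1}2-\frac t6\,q_0q_1.
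\end{equation}

Next we compare $A_0\cup A_1$ with the event $\{z\in K(\T)\}$. Suppose that a cylinder $T(x,v)\in\T_i$ contains $z$. By \eqref{eq:root}, and since $\gap(F)\le\dist(F_0,F_1)\le r$,
\[
|x-x_i|\le2d\delta+t|v-v_i|\le\epsilon r+3\epsilon r.
\]
So $\varphi(x)$ is within $4\epsilon/6<\epsilon$ of $\varphi(x_i)$. Let $W$ be the event that $\varphi(x_0)$ or $\varphi(x_1)$ lies within $\epsilon$ of $\{0,\frac12\}$; then $\Pr(W)\le8\epsilon$. Outside $W$, the root of every cylinder of $\T_i$ containing $z$ has the same colour as $x_i$. Hence, outside $W$, we have $z\in K(\T)$ if and only if $A_0\cup A_1$ occurs. Together with \eqref{eq:G}, this gives
\[
\bigl|\Pr\bigl(z\in K(\T)\bigr)-G(q_0,q_1)\bigr|\le8\epsilon.
\]

Finally, both partial derivatives of $G$ lie in $[0,\frac12]$ on the unit square, and $G(p_n(t),p_n(t))=p_{n+1}(t)$. The induction hypothesis thus gives
\[
|G(q_0,q_1)-p_{n+1}(t)|\le\tfrac12|q_0-p_n(t)|+\tfrac12|q_1-p_n(t)|\le8n\epsilon.
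\]
Adding the last two estimates completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

Let $N$ be large, and set
\[
\delta=M^{-N},\qquad n=\bigl\lfloor\sqrt{N/2}\bigr\rfloor,\qquad\epsilon=(8n^2)^{-1}.
\]
Take the cluster $F\subset S$ of Lemma \ref{lem:cantor}. Since $\delta\le M^{-2n^2}$ and $\gap(F)\ge cM^{-n^2}$, we have $2d\delta\le\min\{1,\epsilon\gap(F)\}$ for large $N$. As $8n\epsilon=1/n$, Proposition \ref{prop:key} gives a random family satisfying \eqref{eq:hyp}. Proposition \ref{prop:reduction} then gives a finite family of $\delta$-tubes with directions in $\Omega$ for which
\[
\frac{|E_N^*|}{|E_N|}\ge\frac{\log n-1}{14\cdot10^d}\ge\frac{\log N}{42\cdot10^d},
\]
again for large $N$. This proves Theorem \ref{thm:main}. \qed

\section{Other sets of directions}\label{sec:other}

Propositions \ref{prop:reduction} and \ref{prop:key} apply to any cluster once $\delta$ is small enough. So $\{1\}\times S$ admits Kakeya-type sets whenever $S$ contains $\epsilon$-clusters of every order for every $\epsilon>0$. We record two cases.

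For a half-open dyadic interval $I$, let $I^-$ and $I^+$ denote its left and right halves. Say that $A\subset[0,1)$ \emph{splits $0$ times} if it is nonempty. Say that it \emph{splits $k+1$ times} if, for some dyadic $I$, both $A\cap I^-$ and $A\cap I^+$ split $k$ times. A set splits $k$ times for every $k$ precisely when its dyadic tree has infinite splitting number in the sense of \cite{Bateman}.

\begin{corollary}
The set $\{1\}\times S$ admits Kakeya-type sets in each of the following cases:
\begin{enumerate}
\item[(a)] $S\subset[-1,1]^d$ is uncountable;
\item[(b)] $d=1$, and $S\subset[0,1)$ splits $k$ times for every $k$.
\end{enumerate}
\end{corollary}

Part (b) corresponds to the geometric construction in the planar characterization of \cite{KLP}. We do not reprove the relation between splitting number and lacunarity established there.

\begin{proof}
(a) After discarding countably many points, we may assume that $S$ has no isolated points. We claim that every open ball meeting $S$ contains an $\epsilon$-cluster of order $n$ of points of $S$. This is clear for $n=0$. For the inductive step, choose two distinct points of $S$ in the ball, and apply the claim for $n$ to sufficiently small balls around them.

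(b) Suppose that $J$ is dyadic and $A\cap J$ splits $k+1$ times. Both halves of the interval in the definition meet $J$, so that interval lies in $J$. In other words, $J$ contains a dyadic interval each of whose halves meets $A$ in a set that splits $k$ times.

Now let $A$ split $k+m+2$ times, and let $I$ be the interval in the definition, with midpoint $a$. Apply the observation to $I^-$ and keep the left half. We obtain a dyadic $J\subset I^-$ with $\dist(J,a)\ge|J|$ such that $A\cap J$ splits $k+m$ times. After $m$ further applications we reach a dyadic $J_0\subset J$ such that $A\cap J_0$ splits $k$ times and $|J_0|\le2^{-m}\dist(J_0,a)$. Symmetrically, there is such an interval $J_1\subset I^+$. Thus $|J_i|\le2^{-m}\dist(J_0,J_1)$ for $i=0,1$. By induction on $n$, a set that splits $n(m+2)$ times contains a $2^{-m}$-cluster of order $n$.
\end{proof}

\end{document}
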